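\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for the periodic Euler--Poisson system]{A short proof of long-term regularity for the periodic Euler--Poisson system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

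\begin{abstract}
We consider the Euler--Poisson system for electrons on a square torus of side $R$. Zheng proved that irrotational data of size $\ep$ give smooth solutions up to time $R/(\ep^2(\log R)^{O(1)})$, and obtained a second lifespan bound for localized data. We give a short proof of both theorems, with no paradifferential calculus and no weighted estimates.

The proof gives the lifespan $cR/(\ep\log R)^2$ for data in $H^{11}$. For localized data it raises the exponent of $R$ from almost $10/9$ to almost $8/7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}
The one-fluid model of a plasma treats the ions as a fixed uniform background and the electrons as a compressible gas, driven by its pressure and by the electric field. Take the pressure to be quadratic in the density, and measure lengths in units of the Debye length. The density $1+\rho$, the velocity $v$ and the electric force $E$ then satisfy
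\begin{equation}\label{EP}
\rho_t+\nabla\cdot((1+\rho)v)=0,\qquad
v_t+v\cdot\nabla v+\nabla\rho=E,\qquad
E=\nabla\Delta^{-1}\rho.
\end{equation}
A derivation can be found in \cite{Zh}. We work on $\T=(\R/R\Z)^2$, $R\ge3$, with unnormalized Lebesgue measure.

\subsection{Conservation laws}
The flow preserves the conditions
\begin{equation}\label{constraints}
\int\rho=0,\qquad \int v=0,\qquad \nabla\times v=0,
\end{equation}
and, as in \cite{Zh}, they are assumed throughout. Thus $v$ is a gradient. If $\Pi=\nabla\Delta^{-1}\nabla\cdot$ denotes the projection onto gradients, the first equation in \eqref{EP} becomes
\begin{equation}\label{Et}
E_t=-v-\Pi(\rho v).
\end{equation}
The flow also preserves the energy
\[
\cE_0=\int(1+\rho)|v|^2+\rho^2+|E|^2.
\]

\subsection{The main theorems}
Write $\jb\xi=(1+|\xi|^2)^{1/2}$, $D=-i\nabla$, $\Lambda=\jb D$ and $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$. Fix an integer $N\ge11$.

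\begin{theorem}\label{Thm1}
There is $c>0$ with the following property. If $3\le R\le\exp(c/\ep)$ and
\begin{equation}\label{data1}
\||\nabla|^{-1}\rho_0\|_{H^{N+1}}+\|v_0\|_{H^N}\le\ep,
\end{equation}
then \eqref{EP} has a unique solution with data $(\rho_0,v_0)$ and $(\Lambda|\nabla|^{-1}\rho,v)\in C([0,T],H^N)$, where
\[
T=\frac{cR}{\ep^2(\log R)^2}.
\]
Its norm in this space is $O(\ep)$.
\end{theorem}

\begin{theorem}\label{Thm2}
Let $4<p\le6$, $1/p+1/p'=1$ and $\theta=1-2/p$. There is $c>0$ such that, if $R\ge3$, $\ep\le c$, and the data satisfy \eqref{data1} and
\begin{equation}\label{data2}
\|\Lambda^{11}|\nabla|^{-1}\rho_0\|_{L^{p'}}+\|\Lambda^{10}v_0\|_{L^{p'}}\le\ep,
\end{equation}
then the conclusion of Theorem \ref{Thm1} holds with
\[
T=c\,(R^{2\theta}/\ep)^{2/(1+2\theta)}.
\]
\end{theorem}

\begin{remark}
(i) Theorem \ref{Thm1} contains the first main theorem of \cite{Zh}. That theorem assumes $N\ge15$, and its proof gives $T\approx R/(\ep^2(\log R)^{7/2})$ for $R\le\exp(c\ep^{-4/7})$.

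(ii) Theorem \ref{Thm2} contains the second one. There $N\ge106$, the lifespan is $R^{10/9-O(1/N)}\ep^{-2/3+O(1/N)}$, and $\Lambda|\nabla|^{-1}\rho_0$ and $v_0$ are assumed to have size $\ep$ in the norm
\[
\|f\|_Z=\|(1+\operatorname{dist}(x,(R\Z)^2))^{2/3}\Lambda^{M+2}f\|_{L^2},\qquad M\ge10.
\]
For $p<6$, H\"older's inequality gives $\|\Lambda^{10}f\|_{L^{p'}}\lesssim\|\Lambda^{M+2}f\|_{L^{p'}}\lesssim\|f\|_Z$ uniformly in $R$. The choice $p=16/3$ yields $T\approx R^{10/9}\ep^{-8/9}$, which is longer. As $p\to6$, the exponents of $R$ and $1/\ep$ tend to $8/7$ and $6/7$.

(iii) Constants may depend on $N$ and $p$, but never on $R$ or $\ep$. In the existence statements $c$ can be taken independent of $N$: apply the theorems with $N=11$ and use the continuation criterion in Proposition \ref{local}.
\end{remark}

\subsection{Previous work on long-term regularity}
Small irrotational solutions with decaying data are global on $\R^3$ by work of Guo \cite{Guo}, and on $\R^2$ by work of Ionescu--Pausader \cite{IP} and Li--Wu \cite{LW}; see also \cite{JLZ}. These results exploit the Klein--Gordon dispersion relation of \eqref{EP} and Shatah's normal form \cite{Sh2}.

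For Klein--Gordon equations on a fixed torus, lifespans of order $\ep^{-2}$ were obtained by Delort--Szeftel \cite{DS1}. Zheng \cite{Zh} obtained bounds for \eqref{EP} that grow with $R$. His proof develops a Weyl paradifferential calculus on the torus, paralinearizes the system, and estimates a weighted norm of the profile by decomposing in both space and frequency. We know of no other proof of his theorems. The closest later works concern quasilinear Klein--Gordon equations: Hou--Yin \cite{HY} treat weakly decaying data in Euclidean space, and Huang--Ifrim--Tataru \cite{HIT} treat the line and the circle. Both also use paradifferential calculus.

\subsection{Main ideas of the proof}
We keep the plan of \cite{Zh}: a quartic energy estimate, a normal form, and linear estimates obtained by periodizing the Euclidean kernel. Three changes shorten it.

\begin{itemize}
\item {\bf The classical energy.} We use the sound speed as an unknown, following Makino--Ukai--Kawashima \cite{MUK}. The derivative of the ordinary Sobolev energy is then a sum of integrals of three derivatives of the solution. We remove all of them by the same cubic correction, as in the modified energy method \cite{De,HITW}. The apparent loss of one derivative is settled by a single pointwise bound, Lemma \ref{key}. The cancellation in that lemma also appears, in paradifferential form, in \cite[Section 4]{Zh}.

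\item {\bf Unit cubes in frequency.} We measure decay in Feichtinger's modulation spaces \cite{Fe}, which Wang--Hudzik \cite{WH} applied to semilinear Klein--Gordon equations. In these spaces a multilinear multiplier only needs bounded derivatives (compare \cite{BGHO}), so the estimates are those for Fourier series on a fixed torus. As in \cite{DS2}, all losses fall on the third largest frequency.

\item {\bf $L^p$ decay in place of weights.} A quartic energy estimate only needs decay faster than $t^{-1/2}$. The $L^{p'}$--$L^p$ argument of Shatah \cite{Sh1} and Klainerman--Ponce \cite{KP}, used in three dimensions in \cite{Guo}, provides this for $p>4$. It replaces the whole $Z$-norm analysis of \cite{Zh}.
\end{itemize}

Apart from textbook inequalities, we quote three classical facts: local wellposedness (Proposition \ref{local}), the decay of linear Klein--Gordon waves on $\R^2$ (see \eqref{KG}), and the boundedness of Riesz transforms on $L^q$ for $1<q<\infty$. No estimate from \cite{Zh} is assumed.

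\subsection{Organization}
Section \ref{SecBoot} reduces the theorems to three bootstrap propositions. Section \ref{SecLin} contains the linear and multilinear estimates. The three propositions are proved in Sections \ref{SecEn}, \ref{SecStr} and \ref{SecLp}.

\section{Local wellposedness and bootstrap propositions}\label{SecBoot}

Let $\sigma=2(\sqrt{1+\rho}-1)$, so that $\rho=\sigma+\sigma^2/4$. Put
\[
u=(\sigma,v),\qquad Au=(\nabla\cdot v,\nabla\sigma),\qquad \bE=(0,E).
\]
Then \eqref{EP} is the symmetric hyperbolic system
\begin{equation}\label{sym}
u_t+Au=\bE+Q,\qquad Q=-v\cdot\nabla u-\tfrac12\sigma Au.
\end{equation}
Our main unknown is the $\mathbb C^3$-valued function
\begin{equation}\label{Wdef}
W=u+i\Lambda^{-1}(\bE-Au)=Pu+i\Lambda^{-1}\bE,\qquad P=1-i\Lambda^{-1}A.
\end{equation}
Note that $u=\Re W$ and $\bE=\Lambda\Im W+Au$.

\begin{lemma}\label{Weq}
We have $W_t+i\Lambda W=\cN$, where
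\begin{align}
\cN&=PQ-i\Lambda^{-1}(\sigma^2/4,\Pi(\rho v))\label{N1}\\
&=-v\cdot\nabla W-\tfrac i2\sigma\Lambda W+F\label{N2}
\end{align}
and, with summation over $k$,
\begin{equation}\label{Fdef}
\begin{aligned}
F={}&-[P,v_k]\partial_ku-\tfrac12[P,\sigma]Au+iv\cdot\nabla\Lambda^{-1}\bE\\
&-\tfrac12\sigma(\bE-i\Lambda^{-1}u)-i\Lambda^{-1}(\sigma^2/4,\Pi(\rho v)).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=\bE-Au$. We have $A\bE=(\rho,0)$, and $A^2u=\Delta u$ because $v$ is a gradient. Hence \eqref{sym} and \eqref{Et} give
\[
u_t=Y+Q,\qquad Y_t=-\Lambda^2u-AQ-(\sigma^2/4,\Pi(\rho v)).
\]
Since $W=u+i\Lambda^{-1}Y$, this is \eqref{N1}. To get \eqref{N2}, commute $P$ with the coefficients $v$ and $\sigma$ in $Q$, and use $Pu=W-i\Lambda^{-1}\bE$ and $PAu=i\Lambda W+\bE-i\Lambda^{-1}u$.
\end{proof}

\subsection{Local wellposedness}
On a fixed torus $\bE$ is a lower order term in \eqref{sym}, and the standard theory of symmetric hyperbolic systems applies; see \cite{Ka} and \cite[Chapter 2]{Ma}. We need no uniformity in $R$ here.

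\begin{proposition}\label{local}
Let $s\ge3$ be an integer, and let $(\rho_0,v_0)\in H^s$ satisfy \eqref{constraints} and $1+\rho_0>0$. Then \eqref{EP} has a unique maximal solution in $C([0,T^*),H^s)$. On compact subintervals of $[0,T^*)$ it depends continuously on the data. If $T^*<\infty$, then $\|(\rho,v)\|_{W^{1,\infty}}+\|(1+\rho)^{-1}\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{proposition}

It therefore suffices to prove the theorems for smooth solutions. Indeed, mollifying the data preserves all the hypotheses. The $O(\ep)$ bound for the resulting solutions passes to the original solution on $[0,T]\cap[0,T^*)$, and this forces $T^*>T$.

\subsection{Bootstrap propositions}
Fix a real even $\psi\in C_c^\infty((-1,1)^2)$ with $\sum_{n\in\Z^2}\psi(\xi-n)=1$, and a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $[-1,1]^2$.

\begin{definition}
Let $\Box_n=\psi(D-n)$. For $1\le q\le\infty$ let
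\[
\|f\|_{X^s_q}=\sum_{n\in\Z^2}\jb n^s\|\Box_nf\|_{L^q}.
\]
\end{definition}

These norms are invariant under complex conjugation. The kernels of $\Box_n$ and $\chi(D-n)$ are bounded in $L^1\cap L^\infty(\T)$ uniformly in $n$ and $R$. By Plancherel's theorem and the inequalities of Young and Cauchy--Schwarz,
\begin{equation}\label{embed}
\begin{gathered}
\|f\|_{H^s}^2\approx\sum_n\jb n^{2s}\|\Box_nf\|_{L^2}^2,\\
\|f\|_{X^s_{q_2}}\lesssim\|f\|_{X^s_{q_1}}\quad(q_1\le q_2),\qquad
\|f\|_{X^s_2}\lesssim\|f\|_{H^{s+2}}.
\end{gathered}
\end{equation}

We treat the two theorems together, with the parameters
\begin{equation}\label{cases}
\begin{aligned}
&p=\infty,&&r=2,&&K=\log R&&\text{for Theorem \ref{Thm1}},\\
&4<p\le6,&&r=p',&&K=1&&\text{for Theorem \ref{Thm2}}.
\end{aligned}
\end{equation}
Define
\[
\cH(t)=\|E(t)\|_{H^{N+1}}+\|v(t)\|_{H^N},\qquad
\cX(t)=\|W(t)\|_{X^5_p},\qquad
d(t)=\frac1{\jb t}+\frac{|t|}{R^2}.
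\]
Condition \eqref{data1} says that $\cH(0)\le\ep$. In the next three propositions we consider a smooth solution on $[0,\tau]$ which satisfies \eqref{data1} and
\begin{equation}\label{boot}
\sup_{[0,\tau]}\cH\le\ep_0,\qquad K\int_0^\tau\cX^2\,dt\le1.
\end{equation}
Here $\ep_0$ is a small constant depending only on $N$ and $p$.

\begin{proposition}\label{PropEn}
In both cases of \eqref{cases}, $\cH\lesssim\ep$ on $[0,\tau]$.
\end{proposition}

\begin{proposition}\label{PropStr}
If $p=\infty$, then $\int_0^\tau\cX^2\,dt\lesssim\ep^2(1+\tau/R)\log R$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose that \eqref{boot} holds for some $\tau\le T$. Since $\ep\le\ep\log R\le c$, the two propositions give $\cH\lesssim c$ and
\[
K\int_0^\tau\cX^2\,dt\lesssim\ep^2(1+T/R)(\log R)^2\le c^2+c.
\]
For small $c$ this improves both bounds in \eqref{boot}. They hold for small $\tau$, so by continuity and Proposition \ref{local} the solution exists and satisfies them up to time $T$.
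\end{proof}

\begin{proposition}\label{PropLp}
If $4<p\le6$ and \eqref{data2} holds, then for $0\le t\le\tau$,
\[
\cX(t)\lesssim\ep\,d(t)^\theta+\ep\int_0^td(t-s)^\theta\cX(s)^2\,ds.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\omega(t)=(\jb t^{-1}+T/R^2)^\theta$ and $\delta=1/\|\omega\|_{L^2(0,T)}$. Then $d^\theta\le\omega$ on $[0,T]$. Since $2\theta>1$, the choice of $T$ gives
\[
\ep^2/\delta^2\lesssim\ep^2(1+T^{1+2\theta}R^{-4\theta})\lesssim c^2.
\]
The function $\omega$ is decreasing and $\omega(t/2)\le2\omega(t)$. Considering $s\le t/2$ and $s\ge t/2$ separately, we find
\[
\omega(t-s)\omega(s)^2\le2\omega(t)\big(\omega(s)^2+\omega(t-s)^2\big),\qquad0\le s\le t.
\]
Suppose that $\cH\le\ep_0$ and $\cX\le\delta\omega$ on $[0,\tau]$, where $0\le\tau\le T$. Then \eqref{boot} holds. Hence $\cH\lesssim\ep\le c$, and Proposition \ref{PropLp} gives $\cX\lesssim\ep\omega\lesssim c\delta\omega$. For small $c$ both assumptions are improved. They hold strictly at $t=0$, where $\cX\lesssim\ep$ and $\omega\ge1$. We conclude by continuity as before.
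\end{proof}

\section{Linear dispersive and multilinear estimates}\label{SecLin}

\subsection{Linear dispersive estimates}
We quote the classical decay estimate in the plane \cite{Br,GPW}: if $\lambda\ge1$ and the Fourier transform of $f$ is supported in $\{|\xi|\le\lambda\}$, then
\begin{equation}\label{KG}
\|e^{-it\Lambda}f\|_{L^\infty(\R^2)}\lesssim\lambda^2\jb t^{-1}\|f\|_{L^1(\R^2)}.
\end{equation}
We pass to the torus in the same way as \cite[Section 3.1]{Zh}.

\begin{lemma}\label{linear}
For $2\le p\le\infty$, $\theta=1-2/p$ and $\tau>0$,
\begin{align}
\|e^{-it\Lambda}f\|_{X^5_p}&\lesssim d(t)^\theta\|f\|_{X^7_{p'}},\label{disp}\\
\|e^{-it\Lambda}f\|_{L^2([0,\tau],X^5_\infty)}&\lesssim\sqrt{(1+\tau/R)\log R}\;\|f\|_{X^7_2}.\label{Str}
\end{align}
\end{lemma}
\begin{proof}
On $\R^2$ the operator $S_n(t)=e^{-it\Lambda}\chi(D-n)^2$ has the kernel
\[
G_n(t,x)=(2\pi)^{-2}\int e^{i(x\cdot\xi-t\jb\xi)}\chi(\xi-n)^2\,d\xi.
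\]
By \eqref{KG}, $|G_n|\lesssim\jb n^2\jb t^{-1}$. If $|x|\ge2\jb t$, the gradient of the phase has size at least $|x|/2$ and its higher derivatives are $O(|x|)$. Integration by parts then gives $|G_n|\lesssim|x|^{-3}$. Therefore
\[
|G_n(t,x)|\lesssim\jb n^2\jb t^{-1}(1+|x|/\jb t)^{-3}.
\]
By Poisson summation the kernel on $\T$ is $\sum_{z\in(R\Z)^2}G_n(t,x+z)$, so
\[
\|S_n(t)\|_{L^1(\T)\to L^\infty(\T)}\lesssim\jb n^2\jb t^{-1}(1+\jb t^2/R^2)\lesssim\jb n^2d(t).
\]
Interpolating with the $L^2$ bound, applying the result to $\Box_nf$ and summing in $n$ gives \eqref{disp}.

Next, $\int_{-R}^Rd(t)\,dt\lesssim\log R$. By the $TT^*$ argument and Young's inequality in time, $e^{-it\Lambda}\chi(D-n)$ maps $L^2$ to $L^2(J,L^\infty)$ with norm $O(\jb n\sqrt{\log R})$ for every interval $J$ of length $R$. Cover $[0,\tau]$ by at most $1+\tau/R$ such intervals, apply this to $\Box_nf$, and sum in $n$ to get \eqref{Str}.
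\end{proof}

\subsection{Multilinear estimates}
Write $f=\sum\hat f(\xi)e^{ix\cdot\xi}$, where $\xi\in(2\pi\Z/R)^2$. A smooth function $m$ on $(\R^2)^k$ defines the operator
\[
m[f_1,\dots,f_k]=\sum_{\xi_1,\dots,\xi_k}m(\xi_1,\dots,\xi_k)\prod_j\hat f_j(\xi_j)e^{ix\cdot\xi_j}.
\]
A smooth function $m$ on $\Gamma_k=\{\xi_1+\dots+\xi_k=0\}$, with coordinates $\xi_1,\dots,\xi_{k-1}$, defines the form
\[
I_m(f_1,\dots,f_k)=R^2\sum_{\Gamma_k}m\prod_j\hat f_j(\xi_j)=\int m[f_1,\dots,f_{k-1}]\,f_k.
\]

\begin{definition}
We write $m\prec w$ if $|\partial^\alpha m|\le C_\alpha w$ for every multi-index $\alpha$, including $\alpha=0$. On $\Gamma_3$ and $\Gamma_4$, we denote by $\nu$ the largest and by $\mu$ the third largest of the numbers $\jb{\xi_j}$.
\end{definition}

The relation $\prec$ is pointwise, so it can be checked region by region, without cutoffs. By Leibniz's rule such bounds can be multiplied.

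\begin{lemma}\label{multi}
Let $s\ge0$, and let all Lebesgue exponents lie in $[1,\infty]$.

(i) If $m(\xi)\prec\jb\xi^a$, $a\in\R$, then $\|m(D)f\|_{X^s_q}\lesssim\|f\|_{X^{s+a}_q}$.

(ii) If $m(\xi,\eta)\prec\min(\jb\xi,\jb\eta)$ and $1/q=1/q_1+1/q_2=1/q_3+1/q_4$, then
\begin{align*}
\|m[f,g]\|_{X^s_q}&\lesssim\|f\|_{X^1_{q_1}}\|g\|_{X^s_{q_2}}+\|f\|_{X^s_{q_3}}\|g\|_{X^1_{q_4}},\\
\|m[f,g]\|_{H^s}&\lesssim\|f\|_{X^1_\infty}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{X^1_\infty}.
\end{align*}

(iii) If $k\in\{3,4\}$, $a\ge0$ and $m\prec\mu^a\nu^{2N}$ on $\Gamma_k$, then
\[
|I_m(f_1,\dots,f_k)|\lesssim\sum_{i<j}\|f_i\|_{H^N}\|f_j\|_{H^N}\prod_{l\ne i,j}\|f_l\|_{X^a_\infty}.
\]
\end{lemma}
\begin{proof}
Let $m\prec w$ on $(\R^2)^k$, where $w$ varies by a bounded factor on unit balls, as all the weights above do. For $n\in(\Z^2)^k$, integration by parts shows that $m\prod_j\chi(\xi_j-n_j)$ is the Fourier transform of a function $\kappa$ with $\|\kappa\|_{L^1(\R^{2k})}\lesssim w(n)$. We have
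\[
m[\Box_{n_1}f_1,\dots,\Box_{n_k}f_k](x)=\int_{\R^{2k}}\kappa(y)\prod_j\Box_{n_j}f_j(x-y_j)\,dy.
\]
This function has frequencies within $O(1)$ of $\sum n_j$. By H\"older's inequality,
\begin{equation}\label{cube}
\|m[\Box_{n_1}f_1,\dots,\Box_{n_k}f_k]\|_{L^q}\lesssim w(n)\prod_j\|\Box_{n_j}f_j\|_{L^{q_j}},\qquad\frac1q=\sum_j\frac1{q_j}.
\end{equation}
It remains to sum over $n$. Part (i) is immediate.

In (ii), if $|n_1|\le|n_2|$, then $\jb{n_1+n_2}^sw(n)\lesssim\jb{n_1}\jb{n_2}^s$. These terms give the first product in each bound, because $\ell^1*\ell^1\subset\ell^1$ and $\ell^1*\ell^2\subset\ell^2$. The remaining terms give the second product.

In (iii) only terms with $\sum_{j=1}^kn_j=O(1)$ contribute. If $n_i$ and $n_j$ are the two largest indices, then $\jb{n_i}\approx\jb{n_j}$, so the weight is $O(\jb{n_i}^N\jb{n_j}^N\prod_{l\ne i,j}\jb{n_l}^a)$. Put $f_i,f_j$ in $L^2$ and the other factors in $L^\infty$. Then sum over $n_i,n_j$ by the Cauchy--Schwarz inequality, and over the other indices directly.
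\end{proof}

The only singular multiplier in the equation is $\Pi$. It satisfies
\begin{equation}\label{Pi}
\|\Pi f\|_{X^s_q}\lesssim_q\|f\|_{X^s_q}\quad(1<q<\infty),\qquad
\|\Pi f\|_{X^s_\infty}\lesssim\log R\,\|f\|_{X^s_\infty}.
\end{equation}
The first bound holds for all Riesz transforms, uniformly in $R$ by scaling. For the second, note that on the support of $\psi(\cdot-n)$, $n\ne0$, the symbol of $\Pi$ agrees with a fixed symbol $\prec1$. The nonzero frequencies of $\Box_0f$ lie in $O(\log R)$ dyadic annuli. By homogeneity, the smooth truncation of $\Pi$ to each annulus has a kernel with $L^1$ norm $O(1)$.

The next lemma expresses the absence of quadratic resonances. The bounds are known \cite[Lemma 5.1]{IP}; we prove them with Glaeser's argument for positive functions \cite{Gl}.

\begin{lemma}\label{phase}
Let $\Phi=\sum_{j=1}^3\iota_j\jb{\xi_j}$ on $\Gamma_3$, where $\iota_j=\pm1$. Then $1/\Phi\prec1/|\Phi|\le2\mu$.
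\end{lemma}
\begin{proof}
After relabeling and changing the sign of $\Phi$, we may assume $\iota_1=\iota_2=1$ and $|\xi_1|\le|\xi_2|$. If $\mu=\jb{\xi_3}$, then $\Phi\ge1$. Otherwise $\mu=\jb{\xi_1}$, and $\jb{\xi_3}\le\jb{\xi_2}+|\xi_1|$ gives
\[
\Phi\ge\jb{\xi_1}-|\xi_1|\ge1/(2\mu).
\]
For $|\alpha|\ge2$ we thus have $|\partial^\alpha\Phi|\lesssim1/\mu\lesssim\Phi$. Taylor's formula for a unit step in the direction of $-\nabla\Phi$ gives $0<\Phi-|\nabla\Phi|+C/\mu$, so $|\nabla\Phi|\lesssim\Phi$ as well. The chain rule now gives $1/\Phi\prec1/\Phi$.
\end{proof}

\section{Quartic energy estimates}\label{SecEn}

From now on we assume \eqref{data1} and \eqref{boot}. By Lemma \ref{multi} (ii) and \eqref{embed}, $H^N$ and $X^4_p$ are algebras, uniformly in $R$. Expanding $\sigma$ as a power series in $\rho$ shows that $\|\sigma\|_{H^N}\approx\|\rho\|_{H^N}$. From \eqref{Wdef}, the formulas following it, and $\rho=\sigma+\sigma^2/4$, we obtain
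\begin{equation}\label{sizes}
\|(u,\rho,E,W)\|_{H^N}\lesssim\cH,\qquad
\|u\|_{X^5_p}+\|(\rho,E)\|_{X^4_p}\lesssim\cX\lesssim\cH.
\end{equation}

\subsection{Defining the modified energy}
Let
\[
\cE_1=\sum_{|\alpha|\le N-1}\big(\|\partial^\alpha\sigma\|_{L^2}^2+\|\nabla\partial^\alpha u\|_{L^2}^2\big).
\]
Since $\|E\|_{H^{N+1}}\approx\|E\|_{L^2}+\|\rho\|_{H^N}$, we have $\cE_0+\cE_1\approx\cH^2$. The operator $A$ is skew-adjoint. Also $\int\nabla\partial^\alpha v\cdot\nabla\partial^\alpha E=\int\partial^\alpha(\nabla\cdot v)\,\partial^\alpha\rho$, because $E$ is a gradient. Writing $Q_0$ for the first component of $Q$, we get from \eqref{sym}
\[
\frac12\frac{d\cE_1}{dt}=\sum_{|\alpha|\le N-1}\int
\partial^\alpha\sigma\,\partial^\alpha Q_0
+\tfrac14\partial^\alpha(\nabla\cdot v)\,\partial^\alpha(\sigma^2)
+\nabla\partial^\alpha u\cdot\nabla\partial^\alpha Q.
\]
Expand this by Leibniz's rule. The terms with $N+1$ derivatives on one factor are rewritten by the usual integration by parts: for $f=(f_0,f')=\partial_k\partial^\alpha u$,
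\[
\int f\cdot(v\cdot\nabla f+\tfrac12\sigma Af)=-\frac12\int(\nabla\cdot v)|f|^2+f_0\,f'\cdot\nabla\sigma.
\]
Now substitute $u=(W+\overline W)/2$. We find that $d\cE_1/dt$ is a finite linear combination, with constant coefficients, of forms
\begin{equation}\label{cubic}
I_\gamma(w_1,w_2,w_3),\qquad\gamma=\xi_1^{\alpha_1}\xi_2^{\alpha_2}\xi_3^{\alpha_3},\qquad|\alpha_j|\le N,\quad\sum_j|\alpha_j|\le2N+1.
\end{equation}
Here each $w_j$ is a component of $W$ or of $\overline W$, and we set $\iota_j=1$ or $\iota_j=-1$ accordingly. By Lemma \ref{Weq},
\begin{equation}\label{wj}
(\partial_t+i\iota_j\Lambda)w_j=\cN_j=-v\cdot\nabla w_j-\tfrac i2\iota_j\sigma\Lambda w_j+F_j,
\end{equation}
where $\cN_j$ and $F_j$ are the corresponding components of $\cN$ and $F$, or of their conjugates.

The conditions in \eqref{cubic} imply $\gamma\prec\mu\nu^{2N}$. By Lemma \ref{phase},
\begin{equation}\label{b}
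b:=\gamma/(i\Phi)\prec\mu^2\nu^{2N}.
\end{equation}
This symbol is chosen so that
\begin{equation}\label{Ib}
\begin{aligned}
&I_\gamma(w_1,w_2,w_3)+\frac d{dt}I_b(w_1,w_2,w_3)\\
&\qquad=I_b(\cN_1,w_2,w_3)+I_b(w_1,\cN_2,w_3)+I_b(w_1,w_2,\cN_3).
\end{aligned}
\end{equation}
Let $\cE_2$ be obtained from the formula for $d\cE_1/dt$ by replacing each $I_\gamma$ with $I_b$. By Lemma \ref{multi} (iii), $|\cE_2|\lesssim\cH^3$. For small $\ep_0$ we therefore have
\[
\cE:=\cE_0+\cE_1+\Re\cE_2\approx\cH^2.
\]
To bound $d\cE/dt$ we must bound the right-hand side of \eqref{Ib}.

\subsection{Bounding the semilinear terms}

\begin{lemma}\label{Fbound}
We have $\|F\|_{H^N}\lesssim\cX\cH$ and $\|F\|_{X^2_\infty}\lesssim\|F\|_{X^2_p}\lesssim K\cX^2$.
\end{lemma}
\begin{proof}
The bilinear operator $[P,f]\partial_kg$ has the symbol $i(P(\xi+\eta)-P(\eta))\eta_k$, where $|\partial^\alpha P(\eta)|\lesssim\jb\eta^{-|\alpha|}$. This symbol is always $\prec\jb\eta$. When $\jb\xi\le\jb\eta/2$ it is $\prec\jb\xi$, by the fundamental theorem of calculus.

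Thus, up to an outer factor $\Lambda^{-1}$ or $\Lambda^{-1}\Pi$, each term in \eqref{Fdef} is made of expressions $m[f,g]$ with $m\prec\min(\jb\xi,\jb\eta)$, where $f$ and $g$ are components of $(u,\rho,E)$. Apply Lemma \ref{multi} (ii), \eqref{Pi} and \eqref{sizes}.
\end{proof}

By Lemma \ref{multi} (iii) and \eqref{b}, the terms $F_j$ contribute $O(K\cX^2\cH^2)$ to \eqref{Ib}.

\subsection{Bounding the quasilinear terms}
By \eqref{wj}, $\cN_j-F_j$ is the sum of three terms $-ig\,a_j(D)w_j$. In two of them $g=v_k$, and $a_j(\xi)$ is the $k$-th coordinate of $\xi$. In the third $g=\sigma$ and $a_j(\xi)=\iota_j\jb\xi/2$. In each case
\begin{equation}\label{aj}
a_j\prec\jb\xi,\qquad\nabla a_j\prec1,\qquad a_l(\xi)=-a_j(-\xi)\quad\text{if }\iota_l=-\iota_j.
\end{equation}
For each $g$, the contribution to \eqref{Ib} is $-iI_m(w_1,w_2,w_3,g)$, where
\[
m=a_1(\xi_1)b(\xi_1+\xi_4,\xi_2,\xi_3)+a_2(\xi_2)b(\xi_1,\xi_2+\xi_4,\xi_3)+a_3(\xi_3)b(\xi_1,\xi_2,\xi_3+\xi_4).
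\]
The individual terms may have order $2N+1$ in the high frequencies, but their sum has order $2N$.

\begin{lemma}\label{key}
On $\Gamma_4$ we have $m\prec\mu^5\nu^{2N}$.
\end{lemma}
\begin{proof}
In this proof $\mu$ and $\nu$ refer to the four frequencies $\xi_1,\dots,\xi_4$. In each term of $m$ the smallest argument of $b$ is $O(\mu)$. By \eqref{b}, the $j$-th term is $\prec\jb{\xi_j}\mu^2\nu^{2N}$, which suffices if $\jb{\xi_j}\le10\mu$. We may therefore assume $\nu>10\mu$. Then two frequencies are high, of size $\approx\nu$, and the other two have size at most $\mu$. Only the terms with $\xi_j$ high remain.

{\bf Case 1:} $\xi_4$ and $\xi_j$ are high, $j\le3$. In the $j$-th term all the arguments of $b$ are $O(\mu)$. So this term is $\prec\nu\mu^{2N+2}\le\mu^3\nu^{2N}$.

{\bf Case 2:} $\xi_4$ is low. By symmetry let $\xi_2$ and $\xi_3$ be high. Regard $b$, $\gamma$ and $\Phi$ as functions of their first two arguments $(\eta,\xi)$. We have to bound
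\begin{equation}\label{two}
a_2(\xi_2)b(\xi_1,\xi_2+\xi_4)+a_3(\xi_3)b(\xi_1,\xi_2).
\end{equation}
At the points $(\eta,\xi)=(\xi_1,\xi_2+s\xi_4)$, $0\le s\le1$, the conditions in \eqref{cubic} give
\[
\gamma\prec\mu\nu^{2N},\qquad\nabla_\xi\gamma\prec\mu\nu^{2N-1}.
\]
If $\iota_2=\iota_3$, then $|\Phi|\gtrsim\nu$ at these points. Lemma \ref{phase} gives $b\prec\mu\nu^{2N-1}$, which suffices.

If $\iota_2=-\iota_3$, then $\Phi=\iota_1\jb\eta+\iota_2(\jb\xi-\jb{\xi+\eta})$. The Hessian of $\jb\xi$ is $\prec\jb\xi^{-1}$, so $\nabla_\xi\Phi\prec\mu/\nu$ at the same points. Since $1/\Phi\prec\mu$,
\[
i\nabla_\xi b=\frac{\nabla_\xi\gamma}\Phi-\frac{\gamma\nabla_\xi\Phi}{\Phi^2}\prec\mu^4\nu^{2N-1}.
\]
By \eqref{aj} we have $a_3(\xi_3)=-a_2(\xi_2+\xi_1+\xi_4)$. Hence \eqref{two} equals
\[
a_2(\xi_2)\int_0^1\xi_4\cdot\nabla_\xi b(\xi_1,\xi_2+s\xi_4)\,ds
-b(\xi_1,\xi_2)\int_0^1(\xi_1+\xi_4)\cdot\nabla a_2(\xi_2+s\xi_1+s\xi_4)\,ds.
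\]
The first term is $\prec\nu\cdot\mu\cdot\mu^4\nu^{2N-1}$, and the second is $\prec\mu^2\nu^{2N}\cdot\mu$.
\end{proof}

\subsection{Closing the energy estimate}

\begin{proof}[Proof of Proposition \ref{PropEn}]
By Lemma \ref{key}, Lemma \ref{multi} (iii) and \eqref{sizes}, the quasilinear terms contribute $O(\cX^2\cH^2)$ to \eqref{Ib}. Adding the semilinear terms, we get
\[
|d\cE/dt|\lesssim K\cX^2\cE.
\]
Gronwall's inequality and \eqref{boot} give $\cH(t)^2\approx\cE(t)\lesssim\cE(0)\lesssim\ep^2$.
\end{proof}

\section{Strichartz estimates for small $R$}\label{SecStr}

\subsection{The normal form}
The next lemma covers both cases of \eqref{cases}. A loss of derivatives is harmless here.

\begin{lemma}\label{NF}
There is a function $V$ such that, with $\cC=V_t+i\Lambda V$,
\[
\cX\le2\|V\|_{X^5_p},\qquad
\|V-W\|_{X^7_r}\lesssim\cH^2,\qquad
\|\cC\|_{X^7_r}\lesssim K\cX^2\cH.
\]
\end{lemma}
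\begin{proof}
By \eqref{N1}, $\cN$ is the sum of the cubic term $-\frac i4\Lambda^{-1}(0,\Pi(\sigma^2v))$ and finitely many terms $L(w_1\partial^\alpha w_2)$ with $|\alpha|\le1$. Here $w_1,w_2$ are as in \eqref{wj}, and $L$ is a constant vector times an entry of $P$, $\Lambda^{-1}$ or $\Lambda^{-1}\Pi$. For each such term let
\[
\beta(\xi,\eta)=\frac{i}{\jb{\xi+\eta}-\iota_1\jb\xi-\iota_2\jb\eta},
\]
and define $V=W+\sum L\beta[w_1,\partial^\alpha w_2]$. By \eqref{wj} the quadratic terms cancel, and
\begin{equation}\label{C}
\cC=\sum L\big(\beta[\cN_1,\partial^\alpha w_2]+\beta[w_1,\partial^\alpha\cN_2]\big)-\tfrac i4\Lambda^{-1}(0,\Pi(\sigma^2v)).
\end{equation}

By Lemma \ref{phase}, $\beta\prec\min(\jb\xi,\jb\eta)$. All the bounds below follow from Lemma \ref{multi}, \eqref{embed}, \eqref{Pi} and \eqref{sizes}. Note that $\|(u,\rho,W)\|_{X^9_2}\lesssim\cH$, because $N\ge11$. First, since $1<r\le2$,
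\begin{gather*}
\|V-W\|_{X^5_p}\lesssim\|V-W\|_{X^5_2}\lesssim\|W\|_{X^2_\infty}\|W\|_{X^6_2}\lesssim\ep_0\cX,\\
\|V-W\|_{X^7_r}\lesssim\|W\|_{X^8_{2r}}^2\lesssim\cH^2.
\end{gather*}
For small $\ep_0$ these give the first two claims.

Next define $q$ and $\tilde q$ by $1/r=1/2+2/q$ and $1/\tilde q=1/2+1/q$. If $p=\infty$ then $q=\infty$, and if $4<p\le6$ then $6\le q<8$. In both cases $q\ge p$ and $1<\tilde q\le2$. From \eqref{N1},
\begin{align*}
\|\cN\|_{X^2_{q/2}}&\lesssim K\|(u,\rho)\|_{X^3_q}^2\lesssim K\cX^2,\\
\|\cN\|_{X^8_{\tilde q}}&\lesssim\|(u,\rho)\|_{X^2_q}\|(u,\rho)\|_{X^9_2}\lesssim\cX\cH.
\end{align*}
The $X^7_r$ norm of the sum in \eqref{C} is therefore at most a constant times
\[
\|\cN\|_{X^2_{q/2}}\|W\|_{X^8_2}+\|\cN\|_{X^8_{\tilde q}}\|W\|_{X^2_q}\lesssim K\cX^2\cH.
\]
The last term in \eqref{C} is bounded in the same way, since $\sigma^2$ obeys the two bounds just proved for $\cN$.
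\end{proof}

We will use the lemma through Duhamel's formula
\begin{equation}\label{Duhamel}
V(t)=e^{-it\Lambda}V(0)+\int_0^te^{-i(t-s)\Lambda}\cC(s)\,ds.
\end{equation}

\subsection{The Strichartz bound}

\begin{proof}[Proof of Proposition \ref{PropStr}]
Here $r=2$. By Lemma \ref{NF}, Proposition \ref{PropEn} and \eqref{boot},
\[
\|V(0)\|_{X^7_2}+\int_0^\tau\|\cC\|_{X^7_2}\,dt\lesssim\ep+\ep K\int_0^\tau\cX^2\,dt\lesssim\ep.
\]
Apply Minkowski's inequality and \eqref{Str} to \eqref{Duhamel}, and use $\cX\le2\|V\|_{X^5_\infty}$.
\end{proof}

\section{$L^p$ estimates for large $R$}\label{SecLp}

\begin{proof}[Proof of Proposition \ref{PropLp}]
Here $r=p'$. By Lemma \ref{multi} (i),
\[
\|f\|_{X^7_r}\lesssim\sum_n\jb n^{-3}\|\Box_n\Lambda^{10}f\|_{L^r}\lesssim\|\Lambda^{10}f\|_{L^r}.
\]
Up to sign, $E$ is the Riesz transform of $|\nabla|^{-1}\rho$. So \eqref{data2} gives $\|E(0)\|_{X^8_r}+\|v_0\|_{X^7_r}\lesssim\ep$. Moreover $\sigma=\nabla\cdot E-\sigma^2/4$, and $\|\sigma^2\|_{X^7_r}\lesssim\|\sigma\|_{X^7_{2r}}^2\lesssim\cH^2$. Hence $\|W(0)\|_{X^7_r}\lesssim\ep$. Lemma \ref{NF} and Proposition \ref{PropEn} now give
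\[
\|V(0)\|_{X^7_{p'}}\lesssim\ep,\qquad\|\cC(s)\|_{X^7_{p'}}\lesssim\ep\,\cX(s)^2.
\]
Apply \eqref{disp} to \eqref{Duhamel}, and use $\cX\le2\|V\|_{X^5_p}$.
\end{proof}

\end{document}
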